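\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{tikz-cd}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0pt,parsep=0pt}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\proj}{\textrm{-}\mathrm{proj}}
\newcommand{\Z}{\mathbb{Z}}

\title{$\tau$-Tilting finiteness of group algebras of infinitesimal group schemes}
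\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we determine all infinitesimal group schemes $G$ whose group algebra $kG$ is $\tau$-tilting finite, over an algebraically closed field $k$ of arbitrary characteristic $p>0$. This covers the restricted enveloping algebras of all finite dimensional restricted Lie algebras. The answer depends only on the smallest normal subgroup $N$ of $G$ with unipotent quotient. For odd $p$, the algebra $kG$ is $\tau$-tilting finite if and only if $kN$ is representation finite, and for $p=2$ exactly one further family occurs. The main step is to find isotropic vectors of Cartan matrices which are fixed by the Nakayama permutation, and it does not use the classification of simple Lie algebras. As a consequence, Demonet's conjecture and the second brick-Brauer--Thrall conjecture hold for the group algebra and the principal block of every infinitesimal group scheme.
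\end{abstract}

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic $p>0$. Apart from path algebras and polynomial rings, all algebras and modules are finite dimensional over $k$, and modules are left modules.

An algebra is \textit{$\tau$-tilting finite} in the sense of Demonet, Iyama and Jasso \cite{DIJ} precisely when it has only finitely many bricks. Two conjectures predict how this property can fail. \textit{Demonet's conjecture} \cite[Question 3.49]{De} says that a $\tau$-tilting infinite algebra has a lattice point outside its $g$-fan; in other words, that $E$-finite algebras are $\tau$-tilting finite (see Definition \ref{efin}). The \textit{second brick-Brauer--Thrall conjecture} \cite{Mo,STV} says that a $\tau$-tilting infinite algebra has infinitely many bricks of the same dimension. Mousavand and Paquette \cite{MP2} recently proved that the former implies the latter. Both are open in general, and we refer to \cite{MP1} for a survey.

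Over $k$, every finite group scheme is a semidirect product of an infinitesimal group scheme and a finite group. For finite groups, $\tau$-tilting finiteness has been studied in \cite{EJR,HK,H}, and Hiramae and Kozakai \cite{HK} proposed that it is governed by the $p$-hyperfocal subgroup. For infinitesimal group schemes, Farnsteiner and Voigt classified the representation finite ones \cite{FV1} and, for odd $p$, those with tame principal block \cite{FV2}. To our knowledge, the $\tau$-tilting finite ones have not been classified, even in the case of restricted Lie algebras, and the two conjectures have remained open for this class. The aim of this paper is to settle these questions.

Our starting point is an idea of Hiramae \cite{H}: a selfinjective algebra is $\tau$-tilting infinite as soon as its Cartan matrix has a nonzero isotropic integer vector fixed by the Nakayama permutation. Cartan matrices of finite groups are positive definite, so in \cite{H} the criterion is applied to a quotient of the group algebra. For group schemes it often applies to the principal block $B_0(G)$ itself. Let $G^0$ be the identity component of $G$ and $M(G^0)$ the largest normal multiplicative subgroup of $G^0$.

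\begin{prop}[See Proposition \ref{structure}]\label{istructure}
Let $G$ be a finite group scheme. If $B_0(G)$ is $E$-finite, for example if it is $\tau$-tilting finite, then $G^0/M(G^0)\cong U\rtimes\mu_{p^r}$ for a unipotent group scheme $U$ and some $r\geq0$. In particular, $G^0$ is solvable.
\end{prop}

An action of $\mu_{p^r}$ on $U$ makes $kU$ a $\Z/p^r\Z$-graded algebra. Two kinds of semidirect products appear in the classification.

\begin{dfn}\label{types}
Let $U$ be a unipotent infinitesimal group scheme acted on by $\mu_{p^r}$, where $r\geq1$.
\begin{enumerate}
\item $U\rtimes\mu_{p^r}$ is of \textit{type I} if $kU\cong k[y]/(y^{p^n})$ as graded algebras, where $n\geq1$ and $\deg y$ generates $\Z/p^r\Z$.
\item $U\rtimes\mu_{p^r}$ is of \textit{type II} if $p=2$ and $kU\cong k[y,z]/(y^2,z^2)$ as graded algebras, where $\deg y$ generates $\Z/2^r\Z$, and $\deg z$ is neither zero nor a generator.
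\end{enumerate}
\end{dfn}

As for finite groups, we write $O^p(G)$ for the smallest normal subgroup of $G$ with unipotent quotient. Our main result is the following.

\begin{thm}[See Theorem \ref{main}]\label{imain}
Let $G$ be an infinitesimal group scheme and $N:=O^p(G)$. The following are equivalent:
\begin{enumerate}
\item $kG$ is $\tau$-tilting finite.
\item $B_0(G)$ is $\tau$-tilting finite.
\item $B_0(G)$ is $E$-finite.
\item $B_0(G)$ has only finitely many bricks of each dimension.
\item $N/M(N)$ is trivial or of type I, or $N/Z$ is of type II for some central subgroup $Z$ of $N$.
\end{enumerate}
\end{thm}

\begin{cor}[See Corollaries \ref{conj} and \ref{odd}]
Demonet's conjecture and the second brick-Brauer--Thrall conjecture hold for $kG$ and $B_0(G)$ for every infinitesimal group scheme $G$. If $p$ is odd or $G$ has height at most one, then $kG$ is $\tau$-tilting finite if and only if $kO^p(G)$ is representation finite.
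\end{cor}

The groups of type I are those occurring in the classification of \cite{FV1}. Our reduction to $O^p(G)$ and our use of cycles in quivers are modelled on arguments for finite groups in \cite{HK}. Proving that a Cartan matrix is singular by means of a trace which vanishes on projective modules is an idea found in \cite{L,EO}; see also \cite{BT} for Cartan matrices of rank one. We do not classify individual nonprincipal blocks, and for group schemes which are not infinitesimal we prove only the necessary condition in Proposition \ref{istructure}.

\medskip

\noindent\textbf{Notation.} For an algebra $\Lambda$, we write $\Lambda\proj$ for the category of projective $\Lambda$-modules and $K^b(\Lambda\proj)$ for its bounded homotopy category, in which all morphisms of complexes are taken. The $k$-dual is denoted by $D$. For a finite group scheme $G$, we write $k[G]$ for the coordinate ring and $kG:=Dk[G]$ for the group algebra. Subgroups are closed subgroup schemes. The order of an element $\alpha$ of a finite abelian group is denoted by $o(\alpha)$.

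\section{Preliminaries}

This section collects what we need about two-term silting complexes and about group schemes.

\subsection{$\tau$-Tilting finite algebras and $E$-finite algebras}

Let $\Lambda$ be an algebra. A complex $T\in K^b(\Lambda\proj)$ concentrated in degrees $-1$ and $0$ is \textit{two-term presilting} if $\Hom(T,T[1])=0$, and \textit{two-term silting} if in addition its direct summands generate $K^b(\Lambda\proj)$. Its class in the Grothendieck group $K_0(\Lambda\proj)$ is $[T]=[T^0]-[T^{-1}]$. The \textit{$g$-cone} $C(T)\subset K_0(\Lambda\proj)\otimes\mathbb{R}$ is spanned by the classes of the indecomposable summands of $T$, and these cones form the \textit{$g$-fan}. A \textit{brick} is a module whose endomorphism algebra is $k$.

\begin{prop}[{\cite[Sections 2, 3 and 5]{AIR}}]\label{air}
Let $T$ be a two-term presilting complex.
\begin{enumerate}
\item $T$ is a direct summand of a two-term silting complex. If $T$ is silting, then the classes of its nonisomorphic indecomposable summands form a basis of $K_0(\Lambda\proj)$.
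\item $T$ is determined up to isomorphism by $[T]$.
\item If $T$ has no contractible summand, then $T^{-1}$ and $T^0$ have no nonzero summand in common.
\end{enumerate}
\end{prop}

\begin{thm}[{\cite{AIR,DIJ}, \cite[Theorem 4.7]{A}}]\label{dij}
The following are equivalent, and $\Lambda$ is called \textit{$\tau$-tilting finite} if they hold:
\begin{enumerate}
\item There are finitely many isoclasses of basic two-term silting complexes.
\item There are finitely many isoclasses of bricks.
\item The $g$-cones cover $K_0(\Lambda\proj)\otimes\mathbb{R}$.
\end{enumerate}
\end{thm}

\begin{dfn}[\cite{AI}]\label{efin}
An element of $K_0(\Lambda\proj)$ is \textit{rigid} if it is the class of a two-term presilting complex. The algebra $\Lambda$ is \textit{$E$-finite} if every element of $K_0(\Lambda\proj)$ is rigid.
\end{dfn}

By Proposition \ref{air} (a), a lattice point is rigid if and only if it lies in a $g$-cone. Hence a lattice point is rigid whenever a positive multiple of it is, and $\tau$-tilting finite algebras are $E$-finite.

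\begin{thm}[{\cite[Theorem A]{MP2}}]\label{mp}
If $\Lambda$ is not $E$-finite, then it has infinitely many isoclasses of bricks with the same dimension vector, all stable for a common integral weight.
\end{thm}

The next lemma is well known.

\begin{lem}\label{inherit}
\begin{enumerate}
\item If $\Lambda$ is $E$-finite, then so are $\Lambda/I$ and $e\Lambda e$ for every ideal $I$ and idempotent $e$.
\item The path algebra of an acyclic quiver of extended Dynkin type is not $E$-finite.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The functor $\Lambda/I\otimes_\Lambda-$ is full on projective modules, so it preserves two-term presilting complexes. It is also surjective on Grothendieck groups. For $e\Lambda e$, note that by Proposition \ref{air} (c) a rigid element of $K_0(\operatorname{add}\Lambda e)$ is represented by a presilting complex with terms in $\operatorname{add}\Lambda e$.

(b) Identify $K_0(\Lambda\proj)$ with the group of dimension vectors, and suppose that the null root $\delta$ is the class of a two-term presilting complex. This complex has the form $L\oplus P[1]$ with $P$ projective, $\Hom(P,L)=0$ and $\mathrm{Ext}^1(L,L)=0$. Since all entries of $\delta$ are positive, $P=0$. The Euler form then gives $0=\langle\delta,\delta\rangle=\dim\End(L)$, which is absurd.
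\end{proof}

\subsection{Infinitesimal group schemes}

We refer to \cite{DG,J} for the general theory. A finite group scheme $G$ is \textit{infinitesimal} if $k[G]$ is local, \textit{unipotent} if $kG$ is local, and \textit{multiplicative} if $k[G]$ is the group algebra of a finite abelian group $X$. In the last case, $kG$-modules are the same as $X$-graded vector spaces. The infinitesimal group schemes of height at most one correspond to restricted Lie algebras $\mathfrak{g}$, and their group algebras are the restricted enveloping algebras $u(\mathfrak{g})$.

The algebra $kG$ is selfinjective and free over each Hopf subalgebra. There is a character $\lambda_G:G\to\mathbb{G}_m$, the \textit{modular character} up to a choice of sign, such that the Nakayama functor sends each projective module $P$ to $P\otimes\lambda_G$ (see \cite[Chapter I.8]{J}). The quotient Hopf algebras of $kG$ are the algebras $k(G/N)$ for normal subgroups $N$. The kernel of $kG\to k(G/N)$ is the left ideal generated by the augmentation ideal of $kN$, and $k[G]$ is projective over $k[G/N]$.

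\begin{prop}[{\cite[Chapter IV]{DG}, \cite[Expos\'e XVII, Sections 4 and 5]{SGA}}]\label{facts}
Let $G$ be an infinitesimal group scheme.
\begin{enumerate}
\item If $G$ has no subgroup isomorphic to $\mu_p$, then $G$ is unipotent.
\item If $U$ is a normal unipotent subgroup and $G/U$ is multiplicative, then $G\cong U\rtimes G/U$.
\item A normal multiplicative subgroup $S$ is central. If moreover $G/S$ is multiplicative, then so is $G$.
\item If $G$ is commutative, then it is the product of a multiplicative and a unipotent group scheme.
\end{enumerate}
\end{prop}

By (c), an infinitesimal group scheme $G$ has a largest normal multiplicative subgroup $M(G)$, and $M(G/M(G))$ is trivial.

\begin{thm}[{\cite[Section 14.4]{W}}]\label{borel}
A commutative local Hopf algebra over $k$ is isomorphic as an algebra to $k[x_1,\ldots,x_d]/(x_1^{p^{n_1}},\ldots,x_d^{p^{n_d}})$ for some $d\geq0$ and $n_1,\ldots,n_d\geq1$.
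\end{thm}

\begin{lem}\label{basic}
Let $G$ be an infinitesimal group scheme.
\begin{enumerate}
\item If a multiplicative group scheme acts on $G$ by automorphisms and acts trivially on $\Lie G$, then it acts trivially on $G$.
\item $O^p(G)$ has no nontrivial unipotent quotient.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\mathfrak{m}$ be the maximal ideal of $k[G]$. Then $\mathfrak{m}/\mathfrak{m}^2=D\Lie G$ lies in degree zero, and hence so does $k[G]$.

(b) Put $N:=O^p(G)$. The homomorphisms $N\to\mathbb{G}_a$ are the primitive elements of $k[N]$, and they form a $G$-submodule under conjugation. Thus their common kernel $N'$ is normal in $G$. Both $N/N'$ and $G/N$ are unipotent, so $G/N'$ is unipotent and $N'=N$. The assertion follows because a nontrivial unipotent group scheme has a nonzero homomorphism to $\mathbb{G}_a$.
\end{proof}

For a finite abelian group $X$ and an $X$-graded algebra $A$, let $A\#X$ be the smash product, whose modules are the $X$-graded $A$-modules. If $A$ is given by homogeneous generators and relations, then $A\#X$ is given by the quiver with vertex set $X$ and an arrow $x\to x+\deg y$ for each $x\in X$ and each generator $y$, with the relations of $A$ imposed at every vertex. If a multiplicative group scheme $S$ with character group $X$ acts on $U$, then $k(U\rtimes S)\cong kU\#X$.

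\section{Cartan matrices of finite group schemes}

Let $P_1,\ldots,P_t$ be the indecomposable projective modules of an algebra $\Lambda$ up to isomorphism. We identify $K_0(\Lambda\proj)$ with $\Z^t$ and write $C_\Lambda:=(\dim\Hom(P_i,P_j))_{i,j}$ for the Cartan matrix. The following is Hiramae's criterion. We recall the argument, since we need the conclusion about $E$-finiteness which it gives.

\begin{prop}[{cf. \cite[Proposition 3.4]{H}}]\label{hiramae}
Let $\Lambda$ be selfinjective with Nakayama functor $\nu$. If a nonzero vector $v\in\Z^t$ is fixed by $\nu$ and satisfies $v^\top C_\Lambda v\leq0$, then $v$ is not rigid.
\end{prop}
\begin{proof}
Suppose that $v=[T]$ with $T$ two-term presilting. Then $\nu T$ is two-term presilting with the same class, so $\nu T\cong T$ by Proposition \ref{air} (b). Serre duality gives
$$\Hom(T,T[-1])\cong D\Hom(T[-1],\nu T)\cong D\Hom(T,T[1])=0.$$
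Hence $v^\top C_\Lambda v=\sum_i(-1)^i\dim\Hom(T,T[i])=\dim\End(T)>0$, a contradiction.
\end{proof}

We obtain such vectors from subgroups isomorphic to $\mu_p$.

\begin{lem}\label{equi}
Let $G$ be a finite group scheme and $S\cong\mu_p$ a subgroup whose adjoint action on $\Lie G$ is nontrivial. Then the $p$ weight spaces of $S$ in any projective $kG$-module $P$ have the same dimension.
\end{lem}
\begin{proof}
Write $\Lie S=kh$ with $h^p=h$. The weight spaces of $S$ are the eigenspaces of $h$. By assumption there are $0\neq x\in\Lie G$ and $a\in\mathbb{F}_p^\times$ with $[h,x]=ax$. The subalgebra $k[x]\subset kG$ is the restricted enveloping algebra of the span of $x,x^p,x^{p^2},\ldots$, so $P$ is projective over $k[x]$ and the minimal polynomial of $x$ has the form $f(Y)=\sum_ic_iY^{p^i}$. Since $x^p$ commutes with $h$ and $x$ does not, we have $c_0=0$. Thus the multiplicity $m$ of the root $0$ of $f$ is divisible by $p$.

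Decompose $P=P'\oplus P''$ so that $x^p$ is invertible on $P'$ and nilpotent on $P''$. Both summands are stable under $h$ and $x$. On $P'$, the element $x$ is bijective and shifts weights by $a$, so all weight spaces of $P'$ have the same dimension. The module $P''$ is free over $k[Y]/(Y^m)$. If weight vectors $v_i$ lift a basis of $P''/xP''$, then the vectors $x^jv_i$ with $0\leq j<m$ form a basis of $P''$. As $p$ divides $m$, every weight occurs equally often among them.
\end{proof}

\begin{prop}\label{isotropic}
Let $G$ and $S$ be as in Lemma \ref{equi}. If $S\subset\ker\lambda_G$, then $B_0(G)$ is not $E$-finite.
\end{prop}
\begin{proof}
Let $\xi\in\mathbb{C}$ be a primitive $p$-th root of unity. For a $kG$-module $L$ with weight spaces $L_j$, put
$$\varphi(L):=\sum_{j\in\Z/p\Z}\xi^j\dim L_j.$$
This function is additive on exact sequences. It vanishes on projective modules by Lemma \ref{equi}, and $\varphi(L\otimes\lambda_G)=\varphi(L)$ by assumption.

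Let $P_1,\ldots,P_t$ be the indecomposable projective $B_0(G)$-modules, let $C$ be the Cartan matrix of $B_0(G)$, and put $w:=(\varphi(P_i/\rad P_i))_i\in\mathbb{C}^t$. Then $w$ is fixed by $\nu$, and $w\neq0$ because $\varphi(k)=1$. The $j$-th entry of $w^\top C$ is $\varphi(P_j)=0$. The linear equations $\nu w=w$ and $w^\top C=0$ have integer coefficients, so they have a nonzero solution $v\in\Z^t$. By Proposition \ref{hiramae}, $v$ is not rigid.
\end{proof}

\begin{prop}\label{structure}
Let $G$ be a finite group scheme such that $B_0(G)$ is $E$-finite. Then $G^0/M(G^0)\cong U\rtimes\mu_{p^r}$, where $U$ is unipotent and $\mu_{p^r}=\lambda_G(G^0)$.
\end{prop}
\begin{proof}
The subgroup $M:=M(G^0)$ is normalized by $G^0$ and by $G(k)$, so it is normal in $G$. The idempotent of $kM$ belonging to the trivial character is invariant under conjugation by $G$, hence central in $kG$. Thus $k(G/M)$ is a direct factor of $kG$, and $G$ and $G/M$ have the same principal block and the same modular character. We may therefore assume that $M$ is trivial.

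Put $U:=G^0\cap\ker\lambda_G$, and suppose that $U$ has a subgroup $S\cong\mu_p$. By Proposition \ref{isotropic}, $S$ acts trivially on $\Lie G$. By Lemma \ref{basic} (a), $S$ is central in $G^0$, which contradicts $M=1$. Hence $U$ is unipotent by Proposition \ref{facts} (a). The quotient $G^0/U$ is an infinitesimal subgroup of $\mathbb{G}_m$, so it is some $\mu_{p^r}$, and Proposition \ref{facts} (b) finishes the proof.
\end{proof}

\section{When $kG$ is $\tau$-tilting finite}

From now on, all group schemes are infinitesimal. We reduce the problem to $O^p(G)$, list the graded algebras which obstruct $E$-finiteness, and then prove the two directions of the classification.

\subsection{Reduction to $O^p(G)$}

For finite groups, part (a) of the next proposition is due to Koshio and Kozakai (see the proof of \cite[Proposition 2.15]{HK}). Part (b) uses the connectedness of $G$.

\begin{prop}\label{transfer}
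Let $N$ be a normal subgroup of $G$ such that $G/N$ is unipotent.
\begin{enumerate}
\item If $kN$ is $\tau$-tilting finite, then so is $kG$.
\item If $B_0(G)$ is $E$-finite, then so is $B_0(N)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\Ind=kG\otimes_{kN}-$ and let $\Res$ be the restriction. Both functors preserve projective modules. We claim that $\Ind\Res$ and $\Res\Ind$ have finite filtrations whose factors are identity functors. For the first, use the tensor identity $\Ind\Res L\cong k(G/N)\otimes L$ and the fact that all composition factors of $k(G/N)$ are trivial. For the second, let $\mathfrak{m}$ be the maximal ideal of $k[G/N]$. It is nilpotent, and its elements are invariant under left and right translations by $N$. By flatness,
$$\mathfrak{m}^jk[G]/\mathfrak{m}^{j+1}k[G]\cong(\mathfrak{m}^j/\mathfrak{m}^{j+1})\otimes k[N].$$
Dually, the $kN$-bimodule $kG$ has a filtration with all factors isomorphic to $kN$. This proves the claim.

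By the claim and adjunction, both functors preserve two-term presilting complexes:
\begin{align*}
\Hom(\Ind T,\Ind T[1])&\cong\Hom(T,\Res\Ind T[1])=0,\\
\Hom(\Res T',\Res T'[1])&\cong\Hom(\Ind\Res T',T'[1])=0.
\end{align*}
The claim also shows that $\Ind\Res P$ and $\Res\Ind Q$ are direct sums of copies of $P$ and $Q$, respectively, when $P$ and $Q$ are projective.

(a) The map $\Ind:K_0(kN\proj)\otimes\mathbb{R}\to K_0(kG\proj)\otimes\mathbb{R}$ is surjective and sends each $g$-cone into a $g$-cone. Apply Theorem \ref{dij}.

(b) Let $Q$ be an indecomposable projective $kN$-module and $P_Q$ an indecomposable summand of $\Ind Q$. By the Krull--Schmidt theorem, $\Res P_Q$ is a sum of copies of $Q$. Inducing again, we see that $\Ind Q$ is a sum of copies of $P_Q$. Hence $\Hom(Q,Q')\neq0$ if and only if $\Hom(P_Q,P_{Q'})\neq0$. If $Q$ is the projective cover of $k$, then so is $P_Q$. It follows that $P_Q$ belongs to $B_0(G)$ whenever $Q$ belongs to $B_0(N)$. Therefore every element of $K_0(B_0(N)\proj)$ has a positive multiple which is restricted from $K_0(B_0(G)\proj)$, and this multiple is rigid.
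\end{proof}

\subsection{Smash products which are not $E$-finite}

In this subsection, $X$ is a cyclic $p$-group and $\alpha,\beta\in X$ are nonzero. We put
$$A(a,b):=k[y,z]/(y^a,z^b),\qquad\deg y=\alpha,\quad\deg z=\beta.$$
Given a subquiver $Q'$ of the quiver of a smash product, we obtain a quotient algebra by setting all other vertices and arrows equal to zero. Its relations are the original ones with all paths outside $Q'$ deleted.

We read a word in $y$ and $z^{-1}$ from left to right as a walk starting at $0\in X$, where $y$ adds $\alpha$ and $z^{-1}$ subtracts $\beta$. Call it an \textit{$(a,b)$-cycle} if it uses both letters, returns to $0$ without otherwise repeating a vertex, and, read cyclically, contains neither $y^a$ nor $z^{-b}$. The paths in the corresponding subquiver are powers $y^i$ and $z^j$ with $i<a$ and $j<b$, so no relation of $A(a,b)\#X$ survives. By Lemma \ref{inherit}, the existence of an $(a,b)$-cycle implies that $A(a,b)\#X$ is not $E$-finite.

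\begin{lem}\label{oddquiver}
If $p$ is odd, then $A(3,3)\#X$ is not $E$-finite.
\end{lem}
\begin{proof}
If $\beta=\alpha$, $\beta=2\alpha$, $\alpha=2\beta$ or $\beta=-\alpha$, then
$$yz^{-1},\qquad y^2z^{-1},\qquad yz^{-2},\qquad y^2z^{-1}(yz^{-1})^{(o(\alpha)-3)/2}$$
is a $(3,3)$-cycle, respectively. Otherwise, since $X$ has odd order, the seven vertices of the following subquiver are distinct:
$$
\begin{tikzcd}
\beta-\alpha \rar["y"] & \beta & \\
-\alpha \rar["y"] \uar["z"] & 0 \rar["y"] \uar["z"] & \alpha \\
 & -\beta \rar["y"] \uar["z"] & \alpha-\beta \uar["z"]
\end{tikzcd}
$$
The relations of the corresponding quotient $\Gamma$ are the commutativity of the two squares. If $e$ is the sum of the idempotents at $0$, $\pm\alpha$ and $\pm\beta$, then $e\Gamma e$ is a path algebra of type $\widetilde{D}_4$. Apply Lemma \ref{inherit}.
\end{proof}

\begin{lem}\label{twoquiver}
Let $p=2$. The algebra $A\#X$ is not $E$-finite in each of the following cases:
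\begin{enumerate}
\item $A=A(2,2)$ and $o(\alpha)=o(\beta)$.
\item $A=k[y,z,w]/(y^2,z^2,w^2)$, where the degrees $\alpha,\beta,\gamma$ of $y,z,w$ are nonzero and have pairwise different orders.
\item $A=k\langle y,z\rangle/\bigl((y^2,z^2)+(y,z)^3\bigr)$ and $o(\alpha)\neq o(\beta)$.
\item $A=A(4,2)$, $o(\alpha)\neq o(\beta)$ and $o(\alpha)\geq4$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $o(\alpha-\beta)<o(\alpha)$, so $\alpha\notin\langle\alpha-\beta\rangle$. Hence $(yz^{-1})^{o(\alpha-\beta)}$ is a $(2,2)$-cycle.

(b) A signed sum of elements of pairwise different orders has the largest of these orders. Thus $\alpha,\beta,\gamma,\alpha+\beta,\alpha+\gamma,\beta+\gamma$ are distinct. The six arrows which lead from one of the first three vertices by adding the degree of another form a quiver of type $\widetilde{A}_5$ without paths of length two. Its path algebra is a quotient of $A\#X$.

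(c) The vertices $0,\alpha,\beta,\alpha+\beta$ are distinct. The square formed by the paths $yz$ and $zy$ starting at $0$ carries no relation, and gives a quotient of type $\widetilde{A}_3$.

(d) We first treat three special cases. If $\beta=2\alpha$, then $y^2z^{-1}$ is a $(4,2)$-cycle. If $2\beta=3\alpha$, then $\beta\notin\langle\alpha\rangle$, and $y^2z^{-1}yz^{-1}$ is a $(4,2)$-cycle with vertices $0,\alpha,2\alpha,2\alpha-\beta,3\alpha-\beta$. If $\alpha=2\beta$, then $8$ divides $o(\beta)$. The word $y^2z^{-1}y^3z^{-1}$ passes through $j\beta$ for $j=0,2,4,3,5,7,9$ and ends at $8\beta$. These seven values of $j$ are distinct modulo $8$, so the $(o(\beta)/8)$-th power of this word is a $(4,2)$-cycle.

In all other cases, consider the subquiver
$$
\begin{tikzcd}
\beta-\alpha \rar["y"] & \beta & & \\
-\alpha \rar["y"] \uar["z"] & 0 \rar["y"] \uar["z"] & \alpha \rar["y"] & 2\alpha \\
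 & & \alpha-\beta \rar["y"] \uar["z"] & 2\alpha-\beta \uar["z"]
\end{tikzcd}
$$
As $o(\alpha)\geq4$, two of its vertices can coincide only if $\beta\in\{-\alpha,0,\alpha,2\alpha,3\alpha\}$ or $2\beta\in\{\alpha,2\alpha,3\alpha\}$. Apart from the three special cases, this is excluded by $\beta\neq0$ and $o(\alpha)\neq o(\beta)$. The relations of the corresponding quotient $\Gamma$ are again the commutativity of the two squares. If $e$ is the sum of the idempotents at all vertices except $\beta-\alpha$ and $2\alpha-\beta$, then $e\Gamma e$ is a path algebra of type $\widetilde{D}_5$. Apply Lemma \ref{inherit}.
\end{proof}

\subsection{When $B_0(N)$ is $E$-finite}

\begin{prop}\label{necessary}
Let $N$ be an infinitesimal group scheme without nontrivial unipotent quotients. If $B_0(N)$ is $E$-finite, then $N/M(N)$ is trivial or of type I, or $N/Z$ is of type II for some central subgroup $Z$.
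\end{prop}
\begin{proof}
Put $M:=M(N)$. By Proposition \ref{structure}, $N/M=U\rtimes\mu$ with $U$ unipotent and $\mu=\mu_{p^r}$. Let $X:=\Z/p^r\Z$, $J:=\rad kU$, $V:=J/J^2$ and $d:=\dim V$. The action of $\mu$ on $U$ is faithful because $M(N/M)$ is trivial, so the degrees occurring in $V$ generate $X$. Hence $k(N/M)=kU\#X$ is connected. It therefore equals $B_0(N)$ and is $E$-finite. Moreover, $V$ vanishes in degree zero. Indeed, a nonzero functional of degree zero on $V$ is a $\mu$-invariant homomorphism $U\to\mathbb{G}_a$, and it would extend to $N$.

If $d=0$, then $N/M$ is trivial. If $d=1$, then $kU$ is a local algebra of $p$-power dimension with one homogeneous generator, and $N/M$ is of type I. We assume from now on that $d\geq2$.

For $i\geq1$, let $A_i$ be the quotient of $kU$ by the ideal generated by all commutators and the $p^i$-th powers of the elements of $J$. Since taking $p$-th powers is additive in a commutative algebra, this is a graded Hopf ideal. Choose homogeneous elements $y_1,\ldots,y_d\in J$ lifting a basis of $V$. Theorem \ref{borel} gives $\dim A_1=p^d$, so
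$$A_1\cong k[y_1,\ldots,y_d]/(y_1^p,\ldots,y_d^p)$$
as graded algebras. Lemma \ref{oddquiver} now shows that $p=2$, and Lemma \ref{twoquiver} (a), (b) show that $d=2$ and that the two degrees have different orders. Write $y,z$ for the generators and $\alpha,\beta$ for their degrees, with $o(\alpha)>o(\beta)$. Then $\alpha$ generates $X$ and $o(\alpha)\geq4$.

Let $R$ be the kernel of the multiplication $V\otimes V\to J^2/J^3$. By the description of $A_1$, it is a graded subspace of the span of $y^2$, $z^2$ and $yz+zy$. These three elements have different degrees, so $R$ is spanned by some of them. By Lemma \ref{twoquiver} (c), we have $yz+zy\in R$.

It follows that the kernel of $kU\to A_2$ is contained in $J^3$. By Theorem \ref{borel}, $A_2\cong k[x_1,x_2]/(x_1^a,x_2^b)$ as an ungraded algebra, with $a,b\in\{2,4\}$. Computing $\dim J^2/J^3$, we see that the number of exponents equal to $4$ is the number of elements among $y^2,z^2$ which are not in $R$. If this number is two, then $A_2\cong A(4,4)$ as graded algebras by dimension. If it is one, then $\dim A_2=8$, and the squares of the elements of $\rad A_2$ form a line meeting $\rad^3A_2$ trivially. The generator whose square lies in $R$ then has square zero in $A_2$, and $A_2$ is $A(4,2)$ or $A(2,4)$ accordingly. Thus $A(4,2)$ is a graded quotient of $kU$ if $y^2\notin R$, and $A(2,4)$ is one if $z^2\notin R$. Applying Lemma \ref{twoquiver} (d) in both cases, we conclude that
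\begin{equation}\label{relations}
y^2\in R,\qquad\text{and}\qquad z^2\in R\ \text{ or }\ 2\beta=0.
\end{equation}
In particular, $kU$ is spanned by the monomials $y^iz^j$ with $i\leq1$.

Write $A_1=k(U/\Phi)$, where $\Phi$ is a $\mu$-stable normal subgroup of $U$. Then $(U/\Phi)\rtimes\mu$ is of type II. We claim that $\mu$ centralizes $\Phi$. If $z^2\in R$, then $\dim kU\leq4$ and $\Phi$ is trivial. Otherwise $2\beta=0$ by \eqref{relations}. The kernel $I$ of $kU\to A_1$ has codimension $4$ and contains the left ideal $kU\cdot z^2$, which has codimension at most $4$. Hence $I=kU\cdot z^2$, and $I/JI$ lies in degree $2\beta=0$. On the other hand, $I\cong kU\otimes_{k\Phi}\rad k\Phi$ by freeness, so $I/JI\cong\rad k\Phi/\rad^2k\Phi$ as graded spaces. Therefore $k\Phi$ lies in degree zero, as claimed.

Let $Z$ and $S$ be the preimages of $\Phi$ and $\mu$ in $N$. By Proposition \ref{facts} (c), $S$ is multiplicative. It acts trivially on $\Lie M$ and $\Lie\Phi$, hence on $\Lie Z$, and so it centralizes $Z$ by Lemma \ref{basic} (a). The centralizer of $Z$ is thus a normal subgroup of $N$ containing $S$. The quotient of $N$ by it is a quotient of $U$, hence trivial by assumption. Therefore $Z$ is central, and $N/Z$ is of type II.
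\end{proof}

\subsection{Central extensions of groups of types I and II}

For the converse we have to control all blocks. We begin with the comultiplication $\Delta$ of $kU$. In this subsection $X:=\Z/p^r\Z$, $\alpha:=\deg y$ and, in type II, $\beta:=\deg z$.

\begin{lem}\label{coproduct}
\begin{enumerate}
\item If $U\rtimes\mu_{p^r}$ is of type I, then the homogeneous generator $y$ can be chosen primitive.
\item If $U\rtimes\mu_{2^r}$ is of type II, then $y$ is primitive and $\Delta(z)=z\otimes1+1\otimes z+c\,y\otimes y$ for some $c\in k$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $U_1$ be the Frobenius kernel of $U$. The algebra $k[U/U_1]$ consists of the $p$-th powers in $k[U]$, so all degrees of $k(U/U_1)$ lie in $pX$. Since $\alpha\notin pX$, the generator $y$ vanishes in $k(U/U_1)$, and $U=U_1$. Hence the graded subspace $\Lie U$ generates $kU$. It therefore contains a homogeneous element outside $\rad^2kU$, which we take as $y$.

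(b) The basis $1,y,z,yz$ has pairwise different degrees. Let $\eta,\zeta\in k[U]$ be the members of the dual basis corresponding to $y,z$. They span the space of primitive elements of $k[U]$. As $\eta^2$ and $\zeta^2$ are primitive, a comparison of degrees gives $\zeta^2=0$ and $\eta^2=c\zeta$ for some $c\in k$. Also $\eta\zeta\neq0$, since otherwise its coproduct would give $\eta\otimes\zeta+\zeta\otimes\eta=0$. Thus $\eta,\zeta,\eta\zeta$ form a homogeneous basis of the maximal ideal of $k[U]$. The only products of two of them which can be nonzero are $\eta\cdot\eta=c\zeta$ and $\eta\cdot\zeta=\zeta\cdot\eta$. Dualizing gives the assertion.
\end{proof}

\begin{lem}\label{klein}
In type II, the algebra $\bigl(k[y,z]/(y^2,z^2-s)\bigr)\#X$ is $\tau$-tilting finite whenever $s\in k$ and $z^2-s$ is homogeneous.
\end{lem}
\begin{proof}
If $s\neq0$, then $2\beta=0$ and $z$ is invertible. The modules are then equivalent to the $X/\langle\beta\rangle$-graded $k[y]/(y^2)$-modules, so the algebra is representation finite.

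If $s=0$, then the algebra is selfinjective and its socle is the square of its radical. A brick $L$ which is neither simple nor projective is therefore annihilated by the square of the radical. It is determined by the indecomposable representation of the separated quiver formed by $L/\rad L$ and $\rad L$ (see \cite[Section X.2]{ARS}). The separated quiver has arrows $x\to(x+\alpha)'$ and $x\to(x+\beta)'$, and it is a single cycle because $\alpha-\beta$ generates $X$. Since $L$ is a brick, no simple module occurs in both $L/\rad L$ and $\rad L$. Hence the representation is supported on a proper full subquiver, which is a union of quivers of type $A$. This leaves finitely many possibilities for $L$.
\end{proof}

\begin{prop}\label{sufficient}
Let $N$ be an infinitesimal group scheme with a central subgroup $Z$ such that $N/Z=U\rtimes\mu_{p^r}$ is of type I or II. Then $kN$ is $\tau$-tilting finite. If the type is I and $Z$ is multiplicative, then $kN$ is representation finite.
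\end{prop}
\begin{proof}
Let $\widetilde{U}$ be the preimage of $U$ in $N$, and write $Z=Z_m\times Z_u$ with $Z_m$ multiplicative and $Z_u$ unipotent. The preimage of $\mu_{p^r}$ in $N/Z_m$ splits over $Z_u$ by Proposition \ref{facts} (b). The preimage $S\subset N$ of a complement is multiplicative by Proposition \ref{facts} (c). It acts on $\widetilde{U}$ through $S/Z_m=\mu_{p^r}$, so $k\widetilde{U}$ is $X$-graded. Now $N$ is a quotient of $\widetilde{U}\rtimes S$, whose group algebra is a product of copies of $k\widetilde{U}\#X$, one for each coset of $X$ in the character group of $S$. It suffices to prove the assertions for $k\widetilde{U}\#X$.

The subalgebra $kZ$ is central and lies in degree zero. It therefore acts on each brick through one of the finitely many algebra homomorphisms $\chi:kZ\to k$. Put $A_\chi:=k\widetilde{U}/(\ker\chi)$. If $Z$ is multiplicative, then $k\widetilde{U}=\prod_\chi A_\chi$. So it is enough to show that $A_\chi\#X$ is representation finite in type I and $\tau$-tilting finite in type II.

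By freeness, $\dim A_\chi=\dim kU$. The comultiplication of $k\widetilde{U}$ induces a graded algebra homomorphism $\rho:A_\chi\to A_\chi\otimes kU$, which makes $A_\chi$ a $kU$-comodule. Since $k[\widetilde{U}]$ is projective over $k[U]$, its augmentation lifts along $k[U]\to k$ to a $k[U]$-linear map $k[\widetilde{U}]\to k[U]$. Replacing this map by its component of degree zero and dualizing, we obtain a graded comodule map
$$\sigma:kU\to k\widetilde{U}\to A_\chi,\qquad\sigma(1)=1.$$
The socle of the comodule $kU$ is spanned by $1$, because $k[U]$ is local. Hence $\sigma$ is injective, and so bijective. In particular, every $a\in A_\chi$ with $\rho(a)=a\otimes1$ is a scalar.

Choose $y$ as in Lemma \ref{coproduct} and put $\tilde y:=\sigma(y)$, so that $\rho(\tilde y)=\tilde y\otimes1+1\otimes y$. In type I, let $f$ be a monic polynomial of degree $j<p^n$. The coefficient of $y^j$ in $\rho(f(\tilde y))$ is $1$, so $f(\tilde y)\neq0$. Thus $\tilde y$ generates $A_\chi$, and $A_\chi\#X$ is a finite dimensional quotient of the path algebra of an oriented cycle. Such a quotient is serial \cite{EG}, hence representation finite.

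In type II, put $\tilde z:=\sigma(z)$. Then $\rho(\tilde z)=\tilde z\otimes1+1\otimes z+c\,\tilde y\otimes y$. Since $kU$ is commutative and $y^2=0$, we have
$$\rho(\tilde y^2)=\tilde y^2\otimes1,\qquad\rho([\tilde y,\tilde z])=[\tilde y,\tilde z]\otimes1.$$
So $\tilde y^2$ and $[\tilde y,\tilde z]$ are scalars of the nonzero degrees $2\alpha$ and $\alpha+\beta$, and they vanish. It follows that $\rho(\tilde z^2)=\tilde z^2\otimes1$, so $s:=\tilde z^2$ is a scalar. Finally, $\tilde y\tilde z\neq0$, because the coefficient of $yz$ in $\rho(\tilde y\tilde z)$ is $1$. The elements $1,\tilde y,\tilde z,\tilde y\tilde z$ are thus nonzero and have different degrees. Therefore $A_\chi\cong k[y,z]/(y^2,z^2-s)$, and Lemma \ref{klein} applies.
\end{proof}

\subsection{Main results}

\begin{thm}\label{main}
Let $G$ be an infinitesimal group scheme and $N:=O^p(G)$. The following are equivalent:
\begin{enumerate}
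\item $kG$ is $\tau$-tilting finite.
\item $B_0(G)$ is $\tau$-tilting finite.
\item $B_0(G)$ is $E$-finite.
\item $B_0(G)$ has only finitely many bricks of each dimension.
\item $N/M(N)$ is trivial or of type I, or $N/Z$ is of type II for some central subgroup $Z$ of $N$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (a)$\Rightarrow$(b), (b)$\Rightarrow$(c) and (b)$\Rightarrow$(d) follow from Theorem \ref{dij}. If (c) holds, then $B_0(N)$ is $E$-finite by Proposition \ref{transfer} (b), and (e) follows from Lemma \ref{basic} (b) and Proposition \ref{necessary}. If (e) holds, then $kN$ is semisimple when $N=M(N)$, and is $\tau$-tilting finite by Proposition \ref{sufficient} otherwise. Hence (a) follows from Proposition \ref{transfer} (a). Finally, (d)$\Rightarrow$(c) is Theorem \ref{mp}, which is used for this implication only.
\end{proof}

\begin{cor}\label{conj}
Let $G$ be an infinitesimal group scheme, and let $\Lambda$ be $kG$ or $B_0(G)$. If $\Lambda$ is $\tau$-tilting infinite, then some lattice point lies outside its $g$-fan, and $\Lambda$ has infinitely many bricks with the same dimension vector which are stable for a common integral weight.
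\end{cor}
\begin{proof}
By Theorem \ref{main}, $B_0(G)$ is not $E$-finite, and hence neither is $\Lambda$. Apply Theorem \ref{mp}.
\end{proof}

\begin{cor}\label{odd}
Let $G$ be an infinitesimal group scheme. If $p$ is odd or $G$ has height at most one, then $kG$ is $\tau$-tilting finite if and only if $kO^p(G)$ is representation finite.
\end{cor}
\begin{proof}
Type II requires $p=2$ and $r\geq2$, so it cannot occur. The ``only if'' part thus follows from Theorem \ref{main} and Proposition \ref{sufficient}. The ``if'' part follows from Proposition \ref{transfer} (a).
\end{proof}

For restricted Lie algebras the classification takes the following form in every characteristic.

\begin{cor}\label{lie}
Let $\mathfrak{g}$ be a restricted Lie algebra, $\mathfrak{n}$ the smallest $p$-ideal such that the $p$-map of $\mathfrak{g}/\mathfrak{n}$ is nilpotent, and $\mathfrak{t}$ the largest toral $p$-ideal of $\mathfrak{n}$. Then $u(\mathfrak{g})$ is $\tau$-tilting finite if and only if either $\mathfrak{n}=\mathfrak{t}$, or $\mathfrak{n}/\mathfrak{t}$ has a basis $h,y,y^{[p]},\ldots,y^{[p]^{n-1}}$ with
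$$h^{[p]}=h,\qquad[h,y]=y,\qquad y^{[p]^n}=0$$
for some $n\geq1$.
\end{cor}
\begin{proof}
Let $G$ be the group scheme of height at most one with Lie algebra $\mathfrak{g}$. Then $\mathfrak{n}=\Lie O^p(G)$ and $\mathfrak{t}=\Lie M(O^p(G))$. By Lemma \ref{coproduct} (a), the displayed Lie algebras are exactly those of the groups of type I and height one. Apply Theorem \ref{main}.
\end{proof}

\begin{rem}
If $\lambda_G$ is trivial, then Proposition \ref{structure} and Theorem \ref{main} show that $kG$ is $\tau$-tilting finite if and only if $G/M(G)$ is unipotent. This applies, for instance, to the Frobenius kernels of reductive groups.

The exceptional family does occur. The $r$-th Frobenius kernel of the affine group $\mathbb{G}_a\rtimes\mathbb{G}_m$ has the group algebra
$$\bigl(k[y_0,\ldots,y_{r-1}]/(y_0^p,\ldots,y_{r-1}^p)\bigr)\#\,\Z/p^r\Z,\qquad\deg y_i=p^i.$$
It is of type I for $r=1$ and of type II for $p=r=2$. In all other cases it is $\tau$-tilting infinite by Lemmas \ref{oddquiver} and \ref{twoquiver} (b). For $p=r=2$ it is representation infinite, since its separated quiver is of type $\widetilde{A}_7$. Thus the hypothesis of Corollary \ref{odd} cannot be dropped.
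\end{rem}

\end{document}
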